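\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\E{\mathbb E}
\renewcommand\P{\mathbb P}
\newcommand\cC{\mathcal C}
\newcommand\cF{\mathcal F}
\newcommand\cG{\mathcal G}
\newcommand\cK{\mathcal K}
\newcommand\cL{\mathcal L}
\newcommand\cR{\mathcal R}
\newcommand\cW{\mathcal W}
\newcommand\cZ{\mathcal Z}
\newcommand\eps{\varepsilon}
\newcommand\ok{o_\kappa(1)}
\newcommand\ip[2]{\langle #1,#2\rangle}

\title{Self-organised criticality of recurrent epidemics\\ on a random graph with given degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{SIR epidemic, waning immunity, random graph with given degrees, self-organised criticality, forest fire}
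\subjclass[2020]{05C80, 60K35, 82C27, 92D30}

\begin{document}

\begin{abstract}
Near-critical epidemics are of interest because outbreaks and loss of immunity are expected to hold a population close to the epidemic threshold. We prove that this happens on a fixed sparse contact network.

The network is a random graph on $n$ vertices with given degrees, whose maximum is a large constant and whose mean is comparable to the maximum. The basic reproductive ratio may be any fixed number above 1. Immunity is lost at rate 1, and infection is imported at rate $\lambda$ per vertex, each importation starting an instantaneous SIR outbreak. Throughout the range $1/n\ll\lambda\ll1$, the effective reproductive ratio settles at distance of order $\max(\lambda,(\lambda n)^{-1/2})$ from 1, and outbreak sizes have tail $k^{-1/2}$. Almost all infections occur in outbreaks of size of order $\min(\lambda^{-2},(n/\lambda)^{1/2})$. These are barely supercritical if $\lambda\ll n^{-1/3}$ and barely subcritical if $\lambda\gg n^{-1/3}$.

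The proof rests on near-critical estimates that hold simultaneously for every possible set of immune vertices. The method also gives the power law and the size of fires for the Drossel--Schwabl model on random regular graphs of large degree, on a bounded time interval after the critical time.
\end{abstract}

\maketitle

\section{Introduction}

Many infections return repeatedly to the same population. An outbreak leaves behind enough immune individuals to stop the disease. Immunity is then slowly lost, and sooner or later an imported case starts a new outbreak. It has long been suggested that this cycle keeps the population near the epidemic threshold without any parameter being tuned. Rhodes and Anderson \cite{RA} found power laws in the sizes of measles outbreaks on isolated islands. They related these to the forest-fire model of Drossel and Schwabl \cite{DS}, a standard example of \emph{self-organised criticality}.

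Janson, Luczak, Windridge and House \cite{JLWH} give this cycle as a reason for studying near-critical epidemics, since it suggests that most large outbreaks begin close to the threshold. They determine the probability and size of one barely supercritical SIR epidemic on a random graph with given degrees, taking closeness to the threshold as a hypothesis. In the present paper we prove that the dynamics produce this closeness, and we find its order of magnitude.

Our population has $n$ individuals and a contact network which never changes. Immune individuals become susceptible at rate 1. Everyone is exposed to infection from outside at rate $\lambda$, and the resulting outbreak runs its course at once. We assume that $1/n\ll\lambda\ll1$, so importations are rare for an individual but frequent for the population. From any initial state, the reproductive ratio $\cR$ of the susceptible part of the network comes close to 1 in bounded time, and it stays there. The outbreak caused by an importation has size at least $k$ with probability of order $k^{-1/2}$, up to a cutoff. The outbreaks which account for almost all infections have the following orders of magnitude.
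\[
\begin{array}{c|c|c}
\text{importation rate}&\cR-1\text{ when the outbreak starts}&\text{size of the outbreak}\\ \hline
n^{-1/3}\ll\lambda\ll1&-\lambda&\lambda^{-2}\\
\lambda\asymp n^{-1/3}&O(n^{-1/3})&n^{2/3}\\
n^{-1}\ll\lambda\ll n^{-1/3}&+(\lambda n)^{-1/2}&(n/\lambda)^{1/2}
\end{array}
\]
In the last row $\cR=1+\omega(n)n^{-1/3}$ with $1\ll\omega(n)\ll n^{1/3}$. This is the regime assumed in \cite{JLWH}.

Single near-critical outbreaks are well understood: see \cite{ML} for homogeneous mixing, and \cite{DHLS,HJL} for the component structure of the configuration model. For percolation on deterministic finite graphs with enough symmetry, see \cite{BCHSS,N,HN}. None of this theory applies to later outbreaks. The susceptible set is then a complicated function of the graph, and the subgraph it induces is neither a configuration model nor regular. Recent work on SIRS epidemics on random graphs, such as \cite{HDM,LN}, concerns survival times at fixed rates.

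The closest earlier results on self-organisation are for mean-field models. R\'ath and T\'oth \cite{RT} proved the $k^{-1/2}$ law for a forest fire on the complete graph with $1/n\ll\lambda\ll1$; see also \cite{CRY,RSY}. The two size scales in our table match those predicted by R\'ath \cite{R} for mean-field frozen percolation. In these models new edges join uniformly random pairs, so the cluster sizes evolve autonomously. On a fixed sparse graph this fails, and geometry matters: the expected picture is false in the plane \cite{KMS}. For related results on trees and in high dimensions, see \cite{Graf,ADKS}. As far as we know, ours is the first proof of self-organised criticality for an epidemic on a fixed finite network of bounded degree.

We make no attempt to describe the law of the susceptible set. Instead we prove near-critical estimates for all $2^n$ susceptible sets at once, in terms of the growth rate of non-backtracking walks. We then build Lyapunov functions from that growth rate. Several ingredients are known. The use of non-backtracking walks to locate the threshold is from \cite{N,KNZ}, and their generating function is the one behind the Ihara--Bass formula \cite{Bass}. Our survival bound is a form of Lyons's conductance bound \cite{Lyons}. The moment estimates use tree-graph inequalities \cite{AN} and, as in \cite{HN}, treat short and long paths separately. The new points are the uniformity in the susceptible set, two-sided control of the change in the growth rate, and the resulting drift inequalities.

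The results have limits. The maximum degree must be a sufficiently large constant, and outbreaks are instantaneous. We determine orders of magnitude, whereas \cite{JLWH} finds exact constants for one outbreak.

Section~\ref{s:model} states the results. Section~\ref{s:one} treats one outbreak, and Section~\ref{s:main} proves the main theorem. Appendix~\ref{a:graph} checks our assumptions for random graphs, and Appendix~\ref{a:fire} applies the method to the Drossel--Schwabl model.

\section{Model, notation, assumptions and results}\label{s:model}

Let $G$ be a simple graph on $[n]=\{1,\dots,n\}$, with adjacency matrix $A$, degree vector $d=(d_v)$ and mean degree $\bar d$. Let $U$ be a random variable in $[0,1]$ with mean $p\in(0,1)$.

To generate an outbreak, give each vertex $v$ an independent copy $U_v$ of $U$. Given these, declare each directed edge $(v,v')$ \emph{open} with probability $U_v$, independently. If $S$ is the set of susceptible vertices, the outbreak $\cC=\cC_S(x)$ started at $x$ consists of the vertices that can be reached from $x$ along open paths in $S$. It is empty if $x\notin S$. The SIR epidemic of \cite{JLWH}, with infection rate $\beta$ and recovery rate $\rho>0$, is the case $U=1-e^{-\beta T}$ with $T\sim\operatorname{Exp}(\rho)$. Other laws for the infectious period are included too. We write $\P_S$ and $\E_S$ when $x$ is uniform on $[n]$, and put $\cZ=|\cC|$.

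The \emph{recurrent epidemic} is the Markov chain $(S_t)$ with transitions
\[
S\to S\cup\{v\}\ \text{ at rate }1\quad(v\notin S),\qquad
S\to S\setminus\cC_S(x)\ \text{ at rate }\lambda\quad(x\in[n]),
\]
where every outbreak uses fresh randomness. The chain is irreducible, so it has a unique equilibrium. We write $\cZ_t$ for the size of an outbreak started from a uniform vertex in the state $S_t$.

A walk is \emph{non-backtracking} if it never immediately reverses a step. For $v,v'\in S$, let $W_\ell(v,v')$ be $p^\ell$ times the number of non-backtracking walks of length $\ell$ from $v$ to $v'$ in $G[S]$. The \emph{effective reproductive ratio} is
\[
\cR(S):=\limsup_{\ell\to\infty}\Bigl(\sum_{v,v'\in S}W_\ell(v,v')\Bigr)^{1/\ell}.
\]
This is $p$ times the spectral radius of the non-backtracking matrix of $G[S]$. It is increasing in $S$.

Fix $K\ge2$, and let $\kappa=\kappa(K)>0$ be a small constant determined by the proofs. The integer $\Delta$ and the law of $U$ do not depend on $n$. We assume the following.
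\begin{enumerate}
\item[(D1)] All degrees are at most $\Delta$, and $\bar d\ge\Delta/K$.
\item[(D2)] $p\Delta\le K$, and $\cR_0:=p\sum_vd_v(d_v-1)/\sum_vd_v\ge1+1/K$.
\item[(D3)] $\Delta\ge1/\kappa$, and $A-dd^{\mathsf T}/(n\bar d)$ has spectral norm at most $\kappa\Delta$.
\item[(D4)] For $3\le\ell\le\log n$, there are at most $n^{1/10}(2\Delta)^\ell$ cycles of length $\ell$ in $G$.
\item[(D5)] $\lambda=\lambda_n\to0$ and $\lambda n\to\infty$.
\end{enumerate}
Here $\cR_0$ is the basic reproductive ratio of \cite{JLWH} for a fully susceptible population.

\begin{proposition}\label{p:graph}
For every $K$ there is $\Delta_0$ with the following property. If $\Delta\ge\Delta_0$ and $G$ is uniformly distributed over the simple graphs with a given degree sequence satisfying {\rm(D1)}, then {\rm(D3)} and {\rm(D4)} hold with probability tending to $1$.
\end{proposition}

From now on $G$ is deterministic and $n$ is large. Thus, for a random graph, our results hold conditionally on the graph. The letters $c$ and $C$ denote positive constants depending only on $K,\Delta,p$, which may change from line to line. We write $a\asymp b$ if $cb\le a\le Cb$, and $a_\pm=\max(\pm a,0)$.

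For a set $S$, put $\eps=\eps(S):=\cR(S)-1$ and $\theta:=\max(|\eps|,n^{-1/3})$, and define
\begin{equation}\label{e:scales}
\sigma:=\begin{cases}\eps^{-2},&\eps\le-n^{-1/3},\\ n^{2/3},&|\eps|\le n^{-1/3},\\ n\eps,&\eps\ge n^{-1/3},\end{cases}
\qquad\qquad\chi:=\theta\sigma.
\end{equation}
Our first theorem says that a large outbreak has probability of order $\theta$ and size of order $\sigma$, whatever the pattern of immunity.

\begin{theorem}\label{t:one}
Suppose that {\rm(D1)--(D4)} hold. There is a constant $\eps_0>0$ such that, for every $S\subseteq[n]$:
\begin{enumerate}
\item[(i)] $\P_S(\cZ\ge k)\le C(k^{-1/2}+\eps_+)$ for all $k\ge1$;
\item[(ii)] $\E_S\cZ\le C\theta\sigma$ and $\E_S\cZ^2\le C\theta\sigma^2$;
\item[(iii)] if $\eps\ge-\eps_0$, then $\P_S(\cZ\ge k)\ge c(k^{-1/2}+\eps_+)$ for $1\le k\le c\sigma$.
\end{enumerate}
\end{theorem}

For the main theorem, put
\[
\delta:=\max\bigl(\lambda,(\lambda n)^{-1/2}\bigr),\qquad
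\sigma_*:=\frac1{\lambda\delta}=\min\bigl(\lambda^{-2},(n/\lambda)^{1/2}\bigr).
\]
Note that $n^{-1/3}\le\delta\to0$. The \emph{proportion of infections} in outbreaks with a property $\mathcal E$ means $\E[\cZ;\mathcal E]/\E\cZ$, computed in equilibrium. By the ergodic theorem, this is the almost sure long-run proportion from any initial state.

\begin{theorem}\label{t:main}
Suppose that {\rm(D1)--(D5)} hold, and let $S_0$ be arbitrary.
\begin{enumerate}
\item[(i)] There is a stopping time $\tau$ with $\E\tau\le C$ such that
\[
\P\bigl(\tau\le t\text{ and }|\cR(S_t)-1|>\omega\delta\bigr)\le C/\omega\qquad(t\ge0,\ \omega\ge1).
\]
For every fixed $T$, $\sup_{\tau\le t\le\tau+T}|\cR(S_t)-1|\to0$ in probability. In equilibrium, $\E|\cR(S)-1|\le C\delta$.
\item[(ii)] There is a constant $t_0$ such that, for all $t\ge t_0$ and also in equilibrium,
\begin{equation}\label{e:power}
\P(\cZ_t\ge k)\asymp k^{-1/2}\qquad(1\le k\le c\delta^{-2}).
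\end{equation}
\item[(iii)] In equilibrium, $\E\cZ\asymp1/\lambda$. Fix $\eta\in(0,1)$. For large $n$, all but a proportion $C\eta^{1/2}$ of infections occur in outbreaks with
\[
\eta\sigma_*\le\cZ\le\sigma_*/\eta.
\]
We may also require that these outbreaks start in a state $S$ with
\begin{enumerate}
\item[(a)] $\eta\delta\le1-\cR(S)\le\delta/\eta$, if $\lambda n^{1/3}\to\infty$;
\item[(b)] $\eta\delta\le\cR(S)-1\le\delta/\eta$, if $\lambda n^{1/3}\to0$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{remark}
The limiting value 1 and the exponents do not depend on $\cR_0$, the degree distribution or the infectious period. Assumption (D5) is the natural range. With $\lambda$ fixed, the mean outbreak size in equilibrium is at most $1/\lambda$. With $\lambda n$ bounded, there are periods of length of order 1 without any importation.
\end{remark}

\section{Proof of Theorem~\ref{t:one}}\label{s:one}

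\subsection{Non-backtracking walks}

Functions on $S$ are extended by zero to $[n]$. We use the normalised notation
\[
\ip fg=\frac1n\sum_vf_vg_v,\qquad\|f\|_q=\Bigl(\frac1n\sum_v|f_v|^q\Bigr)^{1/q},\qquad(f\otimes f)g=\ip fg f.
\]
For a matrix, $\|\cdot\|_q$ is the corresponding operator norm. Bounds involving $q$ hold for all $q\in[2,6]$. We write $\ok$ for a quantity bounded, for large $n$, by a function of $K$ and $\kappa$ alone which tends to 0 with $\kappa$. We choose $\kappa$ so that finitely many such quantities are small enough in terms of $K$.

Put
\[
u_v:=d_v(p/\bar d)^{1/2},\qquad Q:=pA-u\otimes u,\qquad\mu(S):=\ip{u}{u1_S}.
\]
By (D1) and (D2), $0\le u\le K$ and $1+1/K\le\mu([n])\le K$, and also $\cR(S)\le K$. By (D3), $\|Q\|_2\le K\kappa$, while the absolute row sums of $Q$ are at most $2K$. Hence, by Riesz--Thorin interpolation and $\Delta\ge1/\kappa$,
\begin{equation}\label{e:small}
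\|Q\|_q=\ok,\qquad p^2\Delta=\ok.
\end{equation}

Let $A_S$ and $Q_S$ be the restrictions of $A$ and $Q$ to $S$. Let $D_S$ be the diagonal matrix of degrees in $G[S]$, and let $u_S=u1_S$. Fix $L:=2(2K)^{20}$. For complex $w$ with $|w|\le L$, define
\[
N_S(w):=I-wQ_S+p^2w^2(D_S-I),\qquad\varphi_{S,w}:=N_S(w)^{-1}u_S,\qquad F_S(w):=\ip u{\varphi_{S,w}}.
\]
By \eqref{e:small}, both $N_S(w)-I$ and its derivative in $w$ have norm $\ok$. So, uniformly in $S$ and $w$,
\begin{equation}\label{e:F}
\|\varphi_{S,w}-u_S\|_6=\ok,\qquad F_S(w)=\mu(S)+\ok,\qquad F_S'(w)=\ok.
\end{equation}
Call $S$ \emph{ample} if $\mu(S)\ge1/4$.

\begin{lemma}\label{l:spec}
\begin{enumerate}
\item[(i)] If $S$ is ample, then $\cR=\cR(S)$ satisfies $\cR=F_S(1/\cR)=\mu(S)+\ok$. The function $\varphi=\varphi_{S,1/\cR}$ is non-negative and, for some $\alpha\asymp1$,
\begin{equation}\label{e:rank}
\|W_\ell-\alpha\cR^\ell\varphi\otimes\varphi\|_q\le CL^{-\ell}\qquad(\ell\ge0).
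\end{equation}
\item[(ii)] If $S$ is not ample, then $\cR(S)\le1/3$. For every $S$,
\begin{equation}\label{e:W}
\|W_\ell\|_q\le C\max(\cR(S),1/3)^\ell.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Conditioning on the first step gives $W_1=pA_S$, $W_2=p^2(A_S^2-D_S)$, and $W_{\ell+1}=pA_SW_\ell-p^2(D_S-I)W_{\ell-1}$ for $\ell\ge2$. Thus, for small $w$,
\[
\sum_{\ell\ge0}w^\ell W_\ell=(1-p^2w^2)\bigl(N_S(w)-wu_S\otimes u_S\bigr)^{-1}
=(1-p^2w^2)\Bigl(N_S(w)^{-1}+\frac{w\,\varphi_{S,w}\otimes\varphi_{S,w}}{1-wF_S(w)}\Bigr).
\]
Let $S$ be ample. On the circle $|w|=L$ we have $|1-w\mu(S)|\ge1$. By \eqref{e:F}, $|1-wF_S(w)|\ge1/2$ there, so the right-hand side above has norm at most $C$ on the circle. By Rouch\'e's theorem, $1-wF_S(w)$ has exactly one zero $w_0$ inside the circle, and it is simple. It is real by symmetry, and $1/w_0=F_S(w_0)=\mu(S)+\ok$.

Cauchy's formula now gives \eqref{e:rank} with $1/w_0$ in place of $\cR$, and with
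\[
\alpha=\frac{1-p^2w_0^2}{F_S(w_0)+w_0F_S'(w_0)}\asymp1.
\]
Let $\ell\to\infty$. Since $W_\ell$ has non-negative entries, $\varphi$ has constant sign. That sign is positive because $\ip u\varphi>0$. It also follows that $\cR=1/w_0$. This proves (i), and \eqref{e:W} for ample sets.

A set which is not ample is contained in a set $S'$ with $1/4\le\mu(S')\le1/4+K^2/n$. Both $\cR$ and the entries of $W_\ell$ increase with the set, so (ii) follows.
\end{proof}

Suppose that $\cR=\cR(S)\ge1/2$, so that $S$ is ample, and let $\varphi$ be as in the lemma. We record two consequences. First, put $m:=\lceil\log n/\log(L/2)\rceil$. An entry of a matrix is bounded by its norm, so \eqref{e:rank} gives
\begin{equation}\label{e:mix}
W_\ell(v,v')\le C\cR^\ell(1+\varphi_v)(1+\varphi_{v'})/n\qquad(\ell\ge m).
\end{equation}
Secondly, define
\begin{equation}\label{e:Gamma}
\Gamma:=\bigl\{v\in S:\ \varphi_v\ge\tfrac15,\ \ 2p^2\cR^{-2}(A\varphi^2)_v\le\tfrac1{100}\bigr\},
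\end{equation}
where $\varphi^2$ is the pointwise square. Removing vertices of $\Gamma$ will turn out to reduce $\cR$ efficiently. As $\mu(S)\ge1/4$ and $u\le K$, at least $3n/(16K^2)$ vertices of $S$ have $u_v\ge1/4$. By \eqref{e:small}, \eqref{e:F} and Markov's inequality, all but $\ok n$ of them lie in $\Gamma$. Hence
\begin{equation}\label{e:Gbig}
\ip1\varphi\ge\ip{1_\Gamma}\varphi\ge c.
\end{equation}

\subsection{Upper bounds}

Paths are self-avoiding and lie in $S$. A path of length $\ell$ is open with probability $p^\ell$, because its edges have distinct tails. For $v\in S$, let $a_r(v)$ be the larger of the probabilities that an open path of length $r$ starts at $v$ and that one ends at $v$.

\begin{lemma}\label{l:arm}
For all $r\ge1$, we have $\|a_r\|_6\le C(1/r+\eps_+)$.
\end{lemma}

\begin{proof}
For adjacent $z,v$, let $s_\ell(z,v)$ be the probability that an open path of length $\ell$ starts at $v$ and avoids $z$. Such a path requires a neighbour $v'\ne z$ of $v$ such that $(v,v')$ is open and an open path of length $\ell-1$ starts at $v'$ and avoids $v$. For given $v'$, these two events are independent.

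Realise $(v,v')$ as open when $U_v+\xi_{vv'}\ge1$, with independent uniform variables $\xi_{vv'}$. All our events are then increasing functions of independent variables, so Harris's inequality gives
\[
1-s_\ell(z,v)\ge\prod_{v'\in S:\,v'\sim v,\,v'\ne z}\bigl(1-ps_{\ell-1}(v,v')\bigr).
\]
The same inequality holds for paths ending at $v$, since a path ending at $v'$ uses no edge out of $v'$.

Let $\Phi(y):=-\log(1-p+pe^{-y})$. The function $p/\Phi(y)-1/y$ is continuous and positive on $(0,\infty)$, with positive limits at both ends. So it is at least some $c>0$. By Cauchy--Schwarz, for $0\le b\le1$,
\[
\Phi(y)\le\frac p{1/y+c}\le p\bigl(b^2y+(1-b)^2/c\bigr).
\]
Put $y_\ell=-\log(1-s_\ell)$ and take $b=(\ell-1)/\ell$. With the convention $0\cdot\infty=0$,
\[
\ell^2y_\ell(z,v)\le p\sum_{v'}\bigl((\ell-1)^2y_{\ell-1}(v,v')+1/c\bigr).
\]
Iterating, with no vertex excluded at the first step, gives $a_r\le Cr^{-2}\sum_{\ell=1}^rW_\ell1$. By \eqref{e:W}, this proves the lemma when $r\eps_+\le1$. The general case follows because $a_r\le1$ and $a_r$ decreases in $r$.
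\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:one}(i)]
We may assume that $\eps_+\le1$. Let $r=\lfloor\min(k^{1/2},1/\eps_+)\rfloor$. If $\cZ\ge k$, then either an open path of length $r$ starts at $x$, or at least $k$ shorter ones do. Therefore
\[
\P_S(\cZ\ge k)\le\ip1{a_r}+\frac1k\sum_{\ell<r}\ip1{W_\ell1}\le C\Bigl(\frac1r+\frac rk\Bigr)\le C(k^{-1/2}+\eps_+).\qedhere
\]
\end{proof}

For second moments we use the following observation. If $y,y'\in\cC_S(x)$, a breadth-first search tree of open edges contains paths from $x$ to some vertex $z$, and from $z$ to $y$ and to $y'$, which share only $z$. Delete the first edge of the last path, if it has one. We obtain open paths
\[
x\to z,\qquad z\to y,\qquad z'\to y',
\]
with $z'$ equal or adjacent to $z$, in which no vertex is the tail of two edges. We call this a \emph{tripod}.

We also use the van den Berg--Kesten--Reimer inequality \cite{Reimer}: in a finite product probability space, the probability that several events are certified by disjoint sets of coordinates is at most the product of their probabilities. Our coordinates are the sets of open edges leaving the different vertices.

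The next lemma, with $g=1$, is Theorem~\ref{t:one}(ii).

\begin{lemma}\label{l:mom}
Let $g\ge0$ and $g(\cC)=\sum_{v\in\cC}g_v$. Then
\[
\E_Sg(\cC)\le C\chi\|g\|_3,\qquad\E_Sg(\cC)^2\le C\chi\sigma\|g\|_3^2.
\]
\end{lemma}

\begin{proof}
Assume $\|g\|_3=1$. If $\eps\le-n^{-1/3}$, call every path \emph{short}, and put $\cW=\sum_{\ell\ge0}W_\ell$ and $a=0$. Otherwise let $r=\lceil1/\theta\rceil$, call a path short if its length is at most $2r$, and put $\cW=\sum_{\ell\le2r}W_\ell$ and $a=a_r$. In the second case $\sigma=n\theta$ and $\chi=n\theta^2\ge1/\theta$. In both cases $\|\cW\|_3\le C/\theta$ and $\|a\|_6\le C\theta$.

A path which is not short has disjoint initial and final segments of length $r$. So the probability of an open path from $v$ to $v'$ is at most
\[
\cG(v,v'):=\cW(v,v')+a(v)a(v').
\]
The matrix $\cG$ is symmetric and $\|\cG\|_3\le C\chi$. Hence $\E_Sg(\cC)\le\ip1{\cG g}\le C\chi$.

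Now consider a tripod joining $x$ to $y$ and $y'$. If none of its paths is short, then disjoint paths of length $r$ start at $x$, end at $y$ and end at $y'$. This contributes to $\E_Sg(\cC)^2$ at most
\[
\ip1a\,(n\ip ag)^2\le Cn^2\theta^3=C\chi\sigma,
\]
and it cannot happen in the first case. If some path is short, we sum over $z$ and $z'$. This gives three terms
\[
\bigl\langle\cG_11,\ (\cG_2g)\cdot((I+A)\cG_3g)\bigr\rangle,
\]
in which one of $\cG_1,\cG_2,\cG_3$ is $\cW$ and the others are $\cG$. By H\"older's inequality, each is at most $C\chi^2/\theta=C\chi\sigma$.
\end{proof}

\subsection{Lower bounds}

\begin{lemma}\label{l:low}
There are constants $r_0\ge2$ and $c_0>0$ with the following property. Let $r$ be an integer, put $h:=1/r+\eps_+$, and suppose that
\[
r_0\le r\le n^{1/3}\log^2n,\qquad r\eps_-\le1,\qquad\cR^r\le c_0nh^3.
\]
Then $\P_S\bigl(|\cC\cap\Gamma|\ge c\cR^rh^{-2}\bigr)\ge ch$.
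\end{lemma}

\begin{proof}
The hypotheses imply $\cR\ge1/2$, $\cR^j\ge1/4$ for $0\le j\le r$, and
\begin{equation}\label{e:geo}
\sum_{0\le i<r/2}\cR^{-i}\asymp\sum_{0\le i\le r}\cR^{-i}\asymp1/h.
\end{equation}
Let $Y_j$ count the vertices of $\Gamma$ whose shortest open path from $x$ has length $j$, and let $Y=\sum_{r/2<j\le r}Y_j$. For $j$ in this range and $r_0$ large, \eqref{e:rank} and \eqref{e:Gbig} give
\begin{equation}\label{e:first}
\ip1{W_j1_\Gamma}\ge c\cR^j.
\end{equation}
We show that $\E_SY_j$ is at least half of this quantity.

The variable $Y_j$ is at least the number of open paths $\pi=(\pi_0,\dots,\pi_j)$ from $x$ to $\Gamma$ which are the unique shortest open path between their endpoints. A non-backtracking walk $\pi$ counted in \eqref{e:first} can fail in two ways.

First, it may not be self-avoiding. Then some segment from $\pi_i$ to $\pi_{i'}$ is a cycle.

Secondly, $\pi$ may be an open path while another open path $\pi'$ with the same endpoints has length at most $j$. Cut $\pi'$ at its visits to $\pi$. Each piece runs from some $\pi_i$ to some $\pi_{i'}$, and the differences $i'-i$ sum to $j$. Not all pieces are forward edges of $\pi$, so one of the other pieces has length $\ell\le i'-i$. It forms a cycle with the segment of $\pi$ from $\pi_i$ to $\pi_{i'}$. The probability that both $\pi$ and this piece are open is at most $p^{j+\ell-1}$.

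Let $\Omega_{s,\ell}(v,v')$ be $p^{s+\ell}$ times the number of ways to form a cycle in $G[S]$ from a path of length $s$ and a path of length $\ell$, both from $v$ to $v'$. For $\ell=0$, we count oriented cycles of length $s$ through $v=v'$. We have shown that
\begin{equation}\label{e:loss}
\ip1{W_j1_\Gamma}-\E_SY_j\le\frac1{pn}\sum_{0\le i<i'\le j}\ \sum_{\ell=0}^{i'-i}\ \sum_{v,v'}(W_i1)(v)\,\Omega_{i'-i,\ell}(v,v')\,(W_{j-i'}1)(v').
\end{equation}

Suppose that $s:=i'-i\ge m$. Use $\Omega_{s,\ell}(v,v')\le W_s(v,v')W_\ell(v,v')$ and \eqref{e:mix}. The sum over $v,v'$ is at most
\[
C\cR^s\bigl\langle(1+\varphi)W_i1,\ W_\ell\bigl((1+\varphi)W_{j-i'}1\bigr)\bigr\rangle\le C\cR^{j+\ell},
\]
by \eqref{e:W} with $q=2$ and $q=4$. By \eqref{e:geo}, these terms contribute at most $C\cR^j\cR^r/(nh^3)\le Cc_0\cR^j$ to \eqref{e:loss}.

Suppose that $s<m$. We have $2m\le\log n$ and $(2K)^{2m}\le Cn^{1/10}$. So (D4) and $p\Delta\le K$ give $\sum_{v,v'}\Omega_{s,\ell}(v,v')\le Cmn^{1/5}$. Moreover $\|W_i1\|_\infty\le n^{1/6}\|W_i1\|_6\le Cn^{1/6}\cR^i$. There are at most $rm^2$ such triples $(i,i',\ell)$, so they contribute at most
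\[
Cn^{-1}rm^3n^{1/5+1/3}\cR^j\le Cn^{-2/15}(\log n)^5\,\cR^j.
\]
Thus $\E_SY_j\ge c\cR^j$ if $c_0$ is small, and \eqref{e:geo} gives $\E_SY\ge c\cR^r/h$.

A union bound over tripods, with \eqref{e:W} for $q=3$, gives
\[
\E_SY^2\le C\sum_{i=0}^r\cR^i\Bigl(\sum_{j=0}^{r-i}\cR^j\Bigr)^2\le C\cR^{2r}h^{-3}.
\]
Also $\P_S(Y>0)\le Ch$ by Lemma~\ref{l:arm}. So for $k=c\cR^rh^{-2}$ with $c$ small, $\E_S[Y;Y<k]\le\frac12\E_SY$. By Cauchy--Schwarz, $\P_S(Y\ge k)\ge(\E_SY)^2/(4\E_SY^2)\ge ch$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:one}(iii)]
We prove the stronger statement that, for $\eps\ge-\eps_0$,
\begin{equation}\label{e:lowG}
\P_S(|\cC\cap\Gamma|\ge k)\ge c(k^{-1/2}+\eps_+)\qquad(1\le k\le c\sigma).
\end{equation}
If $c_1$ is a small constant, Lemma~\ref{l:low} applies whenever $r_0\le r\le c_1/\theta$. Indeed, then $\cR^r\le e$ and $nh^3\ge c_1^{-3}$. It gives $\P_S(|\cC\cap\Gamma|\ge cr^2)\ge c/r$. Choose $\eps_0\le\min(1/4,c_1/(2r_0))$. Taking $r\asymp k^{1/2}$ proves the bound in \eqref{e:lowG} when $\theta\le\eps_0$ and $k\le c\theta^{-2}$.

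Next suppose that $n\eps^3\ge C_1$, for a large constant $C_1$. Let $r$ be maximal with $\cR^r\le c_0n\eps^3$. Then $\cR^r\asymp n\eps^3$ and $\max(r_0,1/\eps)\le r\le C\eps^{-1}\log n$, so $h\asymp\eps$. Lemma~\ref{l:low} gives $\P_S(|\cC\cap\Gamma|\ge cn\eps)\ge c\eps$. This covers all remaining $k\le c\sigma$, since for these $k^{-1/2}\le C\eps$.

Finally, if $n\eps^3<C_1$, then $\theta\le\eps_0$ and $\sigma\le C\theta^{-2}$, so the first step suffices.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:main}

\subsection{Adding and removing susceptible vertices}

\begin{lemma}\label{l:incr}
Let $0<w\le L$, $\varphi=\varphi_{S,w}$ and $b:=u+wQ\varphi$. For $J\subseteq S$ and $v\notin S$,
\begin{gather}
\ip{1_J}{\tfrac12\varphi^2-2p^2w^2A\varphi^2}\le F_S(w)-F_{S\setminus J}(w)\le2\ip{1_J}{\varphi^2},\label{e:down}\\
\tfrac12b_v^2-p^2w^2(A\varphi^2)_v\le n\bigl(F_{S\cup\{v\}}(w)-F_S(w)\bigr)\le2b_v^2.\label{e:up}
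\end{gather}
Moreover, $\|b-u\|_6=\ok$ and $\|p^2w^2A\varphi^2\|_3=\ok$.
\end{lemma}

\begin{proof}
The last two bounds follow from \eqref{e:small} and \eqref{e:F}. We omit $w$ from the notation. The matrix $N_S$ is symmetric with eigenvalues $1+\ok$. For $f$ supported on $S$,
\[
\Psi_S(f):=2\ip uf-\ip f{N_Sf}=F_S-\ip{f-\varphi}{N_S(f-\varphi)},
\]
so $F_S=\max\Psi_S$. If $f$ vanishes on $J$, then $\Psi_{S\setminus J}(f)=\Psi_S(f)+p^2w^2\ip{A1_J}{f^2}$. Hence
\[
F_S-F_{S\setminus J}=\min_f\Bigl(\ip{f-\varphi}{N_S(f-\varphi)}-p^2w^2\ip{A1_J}{f^2}\Bigr),
\]
the minimum being over $f$ supported on $S\setminus J$. Taking $f=\varphi1_{S\setminus J}$ gives the upper bound in \eqref{e:down}. For the lower bound, use $f^2\le2\varphi^2+2(f-\varphi)^2$ and $p^2w^2\Delta=\ok$. The expression being minimised is then at least
\[
\tfrac12\|f-\varphi\|_2^2-2p^2w^2\ip{1_J}{A\varphi^2},
\]
and $\|f-\varphi\|_2^2\ge\ip{1_J}{\varphi^2}$.

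Now let $S^+=S\cup\{v\}$ and $\rho=u_{S^+}-N_{S^+}\varphi$. Then $\rho_v=b_v$, and $\rho_z=-p^2w^2A_{zv}\varphi_z$ for $z\in S$. Completing the square around $\varphi$,
\[
F_{S^+}=\Psi_{S^+}(\varphi)+\ip\rho{N_{S^+}^{-1}\rho}=F_S-p^2w^2(A\varphi^2)_v/n+\ip\rho{N_{S^+}^{-1}\rho}.
\]
The last term lies between $\frac12\|\rho\|_2^2$ and $2\|\rho\|_2^2$, where $n\|\rho\|_2^2=b_v^2+p^4w^4(A\varphi^2)_v$. Since $2p^2w^2\le1$, this gives \eqref{e:up}.
\end{proof}

We transfer these bounds to $\cR$ using $\cR(S)=F_S(1/\cR(S))$ and $F_S'=\ok$. If $S$ and $S'$ are ample and $w=1/\cR(S)$, then
\begin{equation}\label{e:transfer}
F_S(w)-F_{S'}(w)=(1+\ok)\bigl(\cR(S)-\cR(S')\bigr),\qquad F_S(1)-1=(1+\ok)\,\eps(S).
\end{equation}
As $\|b\|_6\le C$, it follows from \eqref{e:up} that, for ample $S$,
\begin{equation}\label{e:Rup}
\sum_{v\notin S}\bigl(\cR(S\cup\{v\})-\cR(S)\bigr)\le C,\qquad\max_{v\notin S}\bigl(\cR(S\cup\{v\})-\cR(S)\bigr)\le Cn^{-2/3}.
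\end{equation}
If $\cR(S)\ge1/2$ and $J\subseteq S$, then
\begin{equation}\label{e:Rdown}
c\,|J\cap\Gamma|/n\le\cR(S)-\cR(S\setminus J)\le C(|J|/n)^{1/2}.
\end{equation}
For the lower bound, monotonicity lets us assume $J\subseteq\Gamma$. If $S\setminus J$ is ample, use \eqref{e:down} and \eqref{e:transfer}, noting that $\frac12\varphi^2-2p^2w^2A\varphi^2\ge\frac1{100}$ on $\Gamma$ by \eqref{e:Gamma}. If not, $\cR$ falls by at least $1/6$. For the upper bound, use \eqref{e:down} and Cauchy--Schwarz if $S\setminus J$ is ample. If not, then $|J|\ge cn$ and the bound is trivial.

\subsection{Drift inequalities}

With Appendix~\ref{a:fire} in mind, we allow each immune vertex $v$ to become susceptible at a rate $\gamma_v(t)\in[1,2]$, predictable with respect to a filtration $(\cF_t)$. For a function $f$ of the state, its drift is
\[
\cL f=\sum_{v\notin S}\gamma_v\bigl(f(S\cup\{v\})-f(S)\bigr)+\lambda n\,\E_S\bigl[f(S\setminus\cC)-f(S)\bigr].
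\]
Thus $f(S_t)-\int_0^t\cL f$ is a martingale.

Checking the three cases of \eqref{e:scales}, we see that $\sigma=\psi(\chi)$, where $\psi(s):=\min(s^2,(ns)^{1/2})$. Also $\sigma_*=\psi(1/\lambda)$. So, for $\omega\ge1$,
\begin{equation}\label{e:psi}
\lambda\chi\le\omega\ \Rightarrow\ \sigma\le\omega^2\sigma_*,\qquad\qquad\lambda\chi\ge\omega\ \Rightarrow\ \sigma\ge\omega^{1/2}\sigma_*.
\end{equation}
In particular,
\begin{equation}\label{e:absorb}
\omega\sigma\le\lambda\chi\sigma+\omega^3\sigma_*.
\end{equation}

Regard $\sigma$ as an increasing function $\sigma(\cdot)$ of $\eps$. It changes by at most a factor 4 when $\eps$ changes by at most $\theta/2$. Define
\[
H(S):=\int_{-1/2}^{\max(\eps,-1/2)}\sigma(s)\,ds,\qquad y(S):=(1-F_S(1))_+,\qquad X:=\bigl(y^2+BH/n\bigr)^{1/2},
\]
where $B$ is a large constant chosen below. Integration gives $\chi/2-2\le H\le C\chi$ and $H\ge n\eps_+^2/2$. We also have $y\asymp\eps_-$. This follows from \eqref{e:transfer} for ample sets, and for other sets both quantities lie in $[2/3,1]$. Since $\chi\le n\theta^2$,
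\begin{equation}\label{e:X}
c|\eps|\le X\le C(|\eps|+n^{-1/3}).
\end{equation}

\begin{lemma}\label{l:drift}
In every state,
\begin{equation}\label{e:drift}
\cL H\le C\sigma_*-c\lambda\chi\sigma,\qquad\qquad\cL X^2\le C\delta-cX.
\end{equation}
\end{lemma}

\begin{proof}
Adding a vertex changes $H$ only if the new set has $\cR>1/2$, and in that case $S$ is ample. By \eqref{e:Rup}, loss of immunity contributes at most $C\sigma$ to $\cL H$.

Outbreaks never increase $H$. Suppose that $\eps\ge-\eps_0$, decreasing $\eps_0$ if necessary so that $k=c\sigma\ge1$ is allowed in \eqref{e:lowG}. By \eqref{e:lowG} and \eqref{e:Rdown}, with probability at least $c\theta$ an outbreak reduces $\eps$ by at least $c\sigma/n$. We may take $c\sigma/n\le\theta/2$, so $H$ then falls by at least $c\sigma^2/n$. Outbreaks therefore contribute at most $-c\lambda\theta\sigma^2=-c\lambda\chi\sigma$. If instead $\eps<-\eps_0$, then $\lambda\chi\sigma\le C\sigma$. So $\cL H\le C\sigma-c\lambda\chi\sigma$ in every state, and \eqref{e:absorb} gives the first inequality.

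We now consider $y^2$. If $F_S(1)$ changes by $s$, then $y^2$ increases by at most $-2ys+s^2$. Let $s_v=F_{S\cup\{v\}}(1)-F_S(1)$. By Lemma~\ref{l:incr}, $\sum_vs_v^2\le C/n$. If $y>0$, then $\mu(S)\le1+\ok$, and the same lemma gives
\[
\sum_{v\notin S}\gamma_vs_v\ge\tfrac12\bigl(\mu([n])-\mu(S)\bigr)-\ok\ge\frac1{4K}.
\]
So loss of immunity contributes at most $-cy+C/n$ to $\cL y^2$.

By \eqref{e:down}, an outbreak reduces $F_S(1)$ by at most $2g(\cC)/n$, where $g=\varphi_{S,1}^2$ and $\|g\|_3\le C$. By Lemma~\ref{l:mom}, outbreaks contribute at most $C\lambda(y\chi+\chi\sigma/n)$. Since $y\chi\le C\eps_-\chi\le C$ and $1/n\le\lambda$,
\[
\cL y^2\le-cy+C\lambda+C\lambda\chi\sigma/n.
\]
For $B$ large, we conclude that
\[
\cL X^2\le-cy-\lambda\chi\sigma/n+C(\lambda+\sigma_*/n).
\]
By \eqref{e:absorb}, $\lambda\chi\sigma\ge\sigma-\sigma_*\ge n\eps_+-\sigma_*$. Also $\sigma_*/n\le\delta$. Hence $\cL X^2\le C\delta-c|\eps|$. The second inequality follows from \eqref{e:X} and $\delta\ge n^{-1/3}$.
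\end{proof}

\subsection{Return to the threshold}

Write $X_t=X(S_t)$. Choose a constant $\omega_0$ so large that $\cL X^2\le-cX$ whenever $X>\omega_0\delta$. Let
\[
\tau(s):=\inf\{t\ge s:X_t\le\omega_0\delta\},\qquad\tau:=\tau(0).
\]

\begin{lemma}\label{l:return}
\begin{enumerate}
\item[(i)] For every finite stopping time $s$, $\E[\tau(s)-s\mid\cF_s]\le CX_s$.
\item[(ii)] For $t\ge0$ and $\omega\ge1$, $\P(\tau\le t,\ X_t>\omega\delta)\le C/\omega$.
\item[(iii)] If $t\ge\delta$ and $\P(\tau\le t)\ge3/4$, then \eqref{e:power} holds.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By concavity of the square root, $\cL X\le\cL X^2/(2X)\le-c$ when $X>\omega_0\delta$. Apply optional stopping.

(ii) Optional stopping for $X^2$ gives $\E[\int_s^{\tau(s)}X_t\,dt\mid\cF_s]\le CX_s^2$. We have $(\tau(s)-s)^2=2\int_s^{\tau(s)}(\tau(t)-t)\,dt$, so by (i),
\begin{equation}\label{e:tau2}
\E[(\tau(s)-s)^2\mid\cF_s]\le CX_s^2.
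\end{equation}
Put $t_j=t-(j-1)\delta$ and $I_j=[t_j-\delta,t_j]\cap[0,\infty)$. On $\{\tau\le t\}$, let $j_*$ be the least $j\ge1$ such that $X\le\omega_0\delta$ at some time in $I_j$.

Let $\mathcal E_j$ be the event that $X\le\omega_0\delta$ at some time in $I_j$. Since $\cL X^2\le C\delta$, we have $\E[X_{t_j}^2;\mathcal E_j]\le C\delta^2$. If $j_*=j\ge2$, then $\mathcal E_j$ holds and $\tau(t_j)-t_j\ge(j-1)\delta$. So \eqref{e:tau2} gives $\P(j_*=j)\le C/(j-1)^2$, and thus $\P(j_*>\omega)\le C/\omega$.

Starting from the first visit of $X$ to $[0,\omega_0\delta]$ in $\bigcup_{j\le\omega}I_j$, the bound $\cL X^2\le C\delta$ also gives $\E[X_t^2;j_*\le\omega]\le C\omega\delta^2$. Hence $\P(j_*\le\omega,\ X_t>\omega\delta)\le C/\omega$.

(iii) By \eqref{e:psi}, $\lambda\chi\sigma\ge\sigma_*((\lambda\chi)^{3/2}-1)$. Recall that $H\le C\chi$ and $\lambda\sigma_*=1/\delta$. By \eqref{e:drift} and Jensen's inequality, $f(t):=\lambda\E H(S_t)$ satisfies
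\[
f'(t)\le\delta^{-1}\bigl(C-cf(t)^{3/2}\bigr).
\]
Whatever its initial value, it follows that $f(t)\le C$ for $t\ge\delta$. As $H\ge n\eps_+^2/2$, we obtain
\[
\E\eps(S_t)_+\le C(\lambda n)^{-1/2}\le C\delta.
\]
Theorem~\ref{t:one}(i) now gives the upper bound in \eqref{e:power}.

By (ii) and \eqref{e:X}, $|\eps(S_t)|\le C\delta$ with probability at least $1/2$. On this event $\eps\ge-\eps_0$ and $\sigma\ge\theta^{-2}\ge c\delta^{-2}$. Theorem~\ref{t:one}(iii) gives the lower bound.
\end{proof}

\subsection{Sizes of outbreaks}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Since $X\le C$, Lemma~\ref{l:return}(i) gives $\E\tau\le C$. The displayed bound in part (i) is Lemma~\ref{l:return}(ii), by \eqref{e:X}. The process $X_{\tau+t}^2+C\delta(T-t)$, $0\le t\le T$, is a non-negative supermartingale whose initial value is $o(1)$. The maximal inequality gives the uniform convergence.

In equilibrium every drift has mean zero. So \eqref{e:drift} gives
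\begin{equation}\label{e:stat}
\E|\eps|\le C\delta,\qquad\lambda\E[\chi\sigma]\le C\sigma_*,
\end{equation}
which completes part (i).

For part (ii), take $t_0$ so large that $\P(\tau\le t_0)\ge3/4$ for every initial state, and apply Lemma~\ref{l:return}(iii). This covers the equilibrium as well.

For part (iii), we work in equilibrium. Balancing the changes in $|S|$ gives $\lambda\E\cZ=\E(1-|S|/n)\le1$. By \eqref{e:stat} and Lemma~\ref{l:spec}, with probability $1-o(1)$ we have $\mu(S)\le1+1/(2K)$. In that case $n-|S|\ge n/(2K^3)$, because $u\le K$. Hence $\lambda\E\cZ\asymp1$.

By Theorem~\ref{t:one} and \eqref{e:stat}, together with $\sigma_*\le\lambda^{-2}$ and $\lambda\sigma_*\delta=1$,
\begin{align}
\lambda\E[\cZ;\cZ>\sigma_*/\eta]&\le\eta\lambda\E\cZ^2/\sigma_*\le C\eta,\label{e:big}\\
\lambda\E[\cZ;\cZ<\eta\sigma_*]&\le C\lambda\bigl((\eta\sigma_*)^{1/2}+\eta\sigma_*\E\eps_+\bigr)\le C\eta^{1/2}.\label{e:little}
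\end{align}
Similarly, using $\E_S\cZ\le C\chi$ and \eqref{e:psi},
\[
\lambda\E[\cZ;\lambda\chi<\eta]\le C\eta,\qquad
\lambda\E[\cZ;\lambda\chi>1/\eta]\le C\eta^{1/2}\lambda\E[\chi\sigma]/\sigma_*\le C\eta^{1/2}.
\]
It remains to interpret the condition $\eta\le\lambda\chi\le1/\eta$. If $\lambda n^{1/3}\to\infty$, then for large $n$ it forces $\chi<n^{1/3}$. Thus $\eps<0$ and $\lambda\chi=\delta/|\eps|$, which gives (a). If $\lambda n^{1/3}\to0$, it forces $\chi>n^{1/3}$. Thus $\eps>0$ and $\lambda\chi=(\eps/\delta)^2$, which gives (b).
\end{proof}

\appendix

\section{Proof of Proposition~\ref{p:graph}}\label{a:graph}

We use the configuration model, which has $\nu=n\bar d\ge n\Delta/K$ half-edges. As the degrees are bounded, the multigraph is simple with probability bounded away from zero \cite{J}. It therefore suffices to prove the bounds for the multigraph.

The expected number of cycles of length $\ell\le\log n$ is at most $(\nu\Delta)^\ell/(\nu/2)^\ell=(2\Delta)^\ell$. Markov's inequality and a union bound give (D4).

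For (D3) we use the following result of Bilu and Linial \cite[Lemma 3.3]{BL}. Suppose that a real symmetric matrix $M$ has absolute row sums at most $s$, and that $|1_I^{\mathsf T}M1_J|\le a(|I||J|)^{1/2}$ for all sets $I,J$, where $a\le s$. Then its spectral norm is at most an absolute constant times $a(1+\log(s/a))$.

Put $e(I,J)=1_I^{\mathsf T}A1_J$ and $d(I)=\sum_{v\in I}d_v$. Taking $s=2\Delta$, it is enough to prove the following for each fixed $b\in(0,1)$. If $\Delta$ is large in terms of $b$ and $K$, then with probability tending to 1,
\begin{equation}\label{e:disc}
|e(I,J)-d(I)d(J)/\nu|\le b\Delta(|I||J|)^{1/2}\qquad\text{for all }I,J.
\end{equation}
Assume $|I|\le|J|$. Both terms on the left lie in $[0,\Delta|I|]$, so we may assume $|I|>b^2|J|$. Let $\eta=b^2/(32eK)$.

Suppose that $|J|\ge\eta n$. The mean of $e(I,J)$ is $d(I)d(J)/\nu+O(1)$, and switching two pairs changes $e(I,J)$ by at most 4. Exposing the pairs one at a time, the Azuma--Hoeffding inequality shows that \eqref{e:disc} fails with probability at most $2\exp(-c_*b^4\eta^2\Delta n)$, where $c_*$ is absolute. For large $\Delta$ we may sum this over the $4^n$ choices of $(I,J)$.

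Suppose that $|J|<\eta n$. Then $d(I)d(J)/\nu\le\eta K\Delta(|I||J|)^{1/2}$. Considering $I\cup J$, it suffices that no set of $k\le2\eta n$ vertices spans $Dk$ or more edges, where $D=b^2\Delta/4$. The probability that such a set exists is at most
\[
\sum_{k\le2\eta n}\binom nk\binom{\Delta k}{\lceil Dk\rceil}\Bigl(\frac{2\Delta k}\nu\Bigr)^{\lceil Dk\rceil}
\le\sum_{k\le2\eta n}\biggl(\frac{en}k\Bigl(\frac{8eKk}{b^2n}\Bigr)^D\biggr)^k.
\]
Here $8eKk/(b^2n)\le1/2$, so the sum is $o(1)$ when $D$ is large. \qed

\section{Forest fires on a random regular graph}\label{a:fire}

In the Drossel--Schwabl model, vacant sites become occupied by trees at rate 1, and each site is struck by lightning at rate $\lambda$. A strike instantly empties the whole occupied cluster of the site. We start with all sites vacant, and write $\cK_t$ for the cluster of a uniform site at time $t$. Without fires, a $d$-regular graph with few short cycles would become critical at time
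\[
t_c:=\log\frac{d-1}{d-2}\sim\frac1d.
\]
The next result treats a finite sparse graph in the whole range of lightning rates considered for the complete graph in \cite{RT}.

\begin{theorem}\label{t:fire}
For every $T>1$ there is $d_0$ such that the following holds for each fixed $d\ge d_0$. Let $G$ be a uniform random $d$-regular graph on $n$ vertices, assume {\rm(D5)}, and fix $t\in(t_c,T/d]$. With probability tending to $1$, $G$ is such that
\[
\P(|\cK_t|\ge k)\asymp k^{-1/2}\qquad(1\le k\le c\delta^{-2}).
\]
Moreover, for $\eta\in(0,1)$, fires of size between $\eta\sigma_*$ and $\sigma_*/\eta$ account for all but a proportion $C\eta^{1/2}$ of the expected number of trees burnt by time $t$. The constants may depend on $T$, $d$ and $t$.
\end{theorem}

\begin{proof}
We represent the forest fire as a recurrent epidemic by hiding part of its randomness. This is inspired by the conditioning on ages in \cite{CRY}.

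Let $p=2T/d$ and $b=-\log(1-p)$, so that $T/d\le b/2$. \emph{Reset} a site at time 0, and whenever it is struck, burnt, or adjacent to a burnt cluster. Its \emph{age} is the time since its last reset. At each reset, give it fresh independent variables $U\sim\operatorname{Bernoulli}(p)$ and $\zeta$, where $\zeta$ has density $e^{-s}/p$ on $[0,b]$. Call the site \emph{susceptible} if its age is at least $\zeta$, and \emph{occupied} if in addition $U=1$.

A site is then occupied by age $s\le b$ with probability $1-e^{-s}$. By lack of memory, resetting vacant sites has no effect on the law of the occupied set. So up to time $b$ the occupied sites follow the forest-fire process.

Let $S_t$ be the susceptible set, and let $\cF_t$ record the susceptible sets, strikes and fires up to time $t$. A variable $U_v$ is examined only when $v$ is reset. Hence, given $\cF_t$, the current variables $U_v$ are independent with law $\operatorname{Bernoulli}(p)$. A strike at $x$ therefore removes from $S_t$ an outbreak $\cC$ as in Section~\ref{s:model}. The burnt cluster is $\cK=\{v\in\cC:U_v=1\}$, so
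\begin{equation}\label{e:KZ}
|\cK|\le\cZ\le1+d|\cK|.
\end{equation}

A non-susceptible site of age $s\le b/2$ becomes susceptible at rate $1/(1-e^{s-b})\in[1/p,2/p]$. If time is measured in units of $p$, these rates lie in $[1,2]$ and the importation rate is $p\lambda$. This changes $\delta$ and $\sigma_*$ by constant factors only. After time $T/d$ we continue the epidemic with constant rates. Assumptions (D1) and (D2) hold with $K=2T$ and $\Delta=d$, and Proposition~\ref{p:graph} gives (D3) and (D4). Thus Lemmas~\ref{l:drift} and~\ref{l:return} apply.

We claim that $\tau\le t$ with probability tending to 1. Let $S^0_s$ be the set of sites whose first $\zeta$ is at most $s$. It agrees with $S_s$ at all sites not reset during $(0,s]$. Fix $s\in[t_c,t]$ and put $q=1-e^{-s}$. Each site lies in $S^0_s$ independently with probability $q/p$, so this set is ample with probability tending to 1. For fixed $\ell\ge1$, (D4) and Chebyshev's inequality give, for the set $S_s^0$,
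\[
\ip1{W_\ell1}\to p^{-1}q^{\ell+1}d(d-1)^{\ell-1}\quad\text{in probability}.
\]
Comparing this with \eqref{e:rank} and \eqref{e:Gbig} for large $\ell$, we obtain
\begin{equation}\label{e:free}
\cR(S^0_s)\to(d-1)(1-e^{-s})\quad\text{in probability}.
\end{equation}

Fix a small $\xi>0$, and let $\tau_\xi$ be the first time that $\cR\ge1-\xi$. Before $\tau_\xi$, outbreaks have mean size at most $C/\xi$. Hence the expected number of sites reset during $(0,\min(\tau_\xi,t_c)]$ is $o(n)$. By \eqref{e:Rdown} and \eqref{e:free} with $s=t_c$, it follows that $\P(\tau_\xi>t_c)\to0$. By \eqref{e:Rup} and \eqref{e:X}, $X\le C\xi$ at time $\tau_\xi$. So Lemma~\ref{l:return}(i) gives
\[
\P(\tau>t)\le\frac{C\xi}{t-t_c}+o(1).
\]
Letting $\xi\to0$ proves the claim. The power law now follows from Lemma~\ref{l:return}(iii) and \eqref{e:KZ}.

For the last statement, note that $H(S_0)=0$. Integrating \eqref{e:drift} over $[0,t]$ gives $\lambda\int_0^t\E[\chi\sigma]\le C\sigma_*$, and then \eqref{e:absorb} gives $\int_0^t\E\eps_+\le C\delta$. So \eqref{e:big} and \eqref{e:little} hold after integration over time. By \eqref{e:KZ}, the expected number of trees burnt in fires outside the stated range is at most $C\eta^{1/2}n$.

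On the other hand, $\cR(S_t)\to1$ in probability, while the limit in \eqref{e:free} at $s=t$ exceeds 1. By \eqref{e:Rdown}, at least $cn$ sites have been reset during $(0,t]$, with probability tending to 1. Only $o(n)$ strikes are expected, and each burnt tree causes at most $d+1$ resets. Hence the expected number of burnt trees is at least $cn$.
\end{proof}

\begin{remark}
Unlike Theorem~\ref{t:main}, Theorem~\ref{t:fire} does not reach equilibrium. The restriction $t\le T/d$ keeps the conditional occupation probabilities of order $1/d$, which is what (D2) requires.
\end{remark}

\end{document}
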